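\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Real}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Nuclear models]{Nuclear models for group actions on injective von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Group actions on von Neumann algebras are often obtained by weak closure from actions on $C^*$-algebras, for instance in the GNS representation of an invariant trace or a KMS state. When the $C^*$-algebra is nuclear the von Neumann algebra is injective, and it is a basic question if all actions on injective von Neumann algebras arise in this way. For abelian algebras this is the classical existence of topological models for measurable actions, cf.\ \cite{Ma}. For the trivial action on a factor it follows from Connes' theorem, \cite{Co}, and for ergodic actions of compact groups from \cite{HLS}. Beyond such cases the available information comes from classification theory. By the work of A.~Ocneanu, \cite{Oc}, an outer action of a countable amenable group on the hyperfinite II$_1$ factor is cocycle conjugate to one which preserves a weakly dense copy of the CAR algebra. In the paper which is closest to ours, \cite{Sat}, Y.~Sato obtains a version of Ocneanu's theorem for centrally free actions of such groups which keeps track of a weakly dense nuclear $C^*$-subalgebra. Results of this kind require an amenable group and a freeness condition, and they change the action by a cocycle. For the action itself one can always find a weakly dense invariant separable $C^*$-subalgebra, and some of its properties can be prescribed by successive enlargements, as in \cite{GHV}. Nuclearity is not one of them, because an injective von Neumann algebra usually contains separable $C^*$-algebras that embed in no nuclear $C^*$-algebra. As far as we know the question has been open already for flows, and for actions of the free group $\mathbb F_2$ on the hyperfinite II$_1$ factor.

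We answer it here without conditions on the action or on the type of the algebra: \emph{Every continuous action of a second countable locally compact group on an injective von Neumann algebra with separable predual restricts to a point-norm continuous action on a weakly dense separable nuclear $C^*$-subalgebra.} The subalgebra can moreover be chosen such that any given separable set of norm-continuous elements consists of multipliers. See Theorem \ref{main}. The main tool is an equivariant form of Egorov's theorem. The non-commutative Egorov theorem of K.~Sait\^o, \cite{Sai}, turns strong convergence into norm convergence by cutting with a large projection, but the projection is in general compatible neither with the product nor with the action. We replace it by the resolvent of an unbounded Hamiltonian built from quasi-central approximate units. This Hamiltonian generates a flow on a given dense subalgebra, and the $C^*$-algebra we seek is a quotient of the crossed product by that flow. See Section \ref{secflow}. The same tool shows that every amenable action on a von Neumann algebra with separable predual is the weak closure of a strongly amenable action on a $C^*$-algebra. For exact groups this follows from known results and the $C^*$-algebra can be taken to be unital, cf.\ \cite{BEW}, whereas a non-exact group has no amenable action on a unital $C^*$-algebra, \cite{OS}. See Section \ref{secamen}. The nuclear subalgebras are obtained in Section \ref{secinj}, where we also draw the consequences for KMS states and crossed products. The paper ends with an example which shows that the subalgebra cannot in general be both simple and unital, even when the action is cocycle conjugate to the trivial action on the hyperfinite II$_1$ factor.

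\section{The setting}\label{secsetting}

Let $G$ be a second countable locally compact group with neutral element $e$ and a fixed left Haar measure. Let $M$ be a von Neumann algebra with separable predual and $\alpha : G \to \Aut M$ an action such that $g \mapsto \alpha_g(x)$ is $\sigma$-weakly continuous for all $x \in M$. The elements $x$ for which this map is norm-continuous constitute a unital $\alpha$-invariant $C^*$-subalgebra $M_c$ of $M$. Of course $M_c = M$ when $G$ is discrete. We say that a $C^*$-subalgebra $A \subseteq M$ is a \emph{model} for $\alpha$ when
\begin{enumerate}
\item $A$ is separable and contained in $M_c$,
\item $\alpha_g(A) = A$ for all $g \in G$, and
\item $A$ is $\sigma$-weakly dense in $M$.
\end{enumerate}
The multiplier algebra of a model $A$ will be identified with
$$
\mathcal M(A) = \left\{ y \in M : \ yA + Ay \subseteq A \right\} .
$$
A sequence $\{y_n\}$ in $\mathcal M(A)$ converges \emph{strictly} to $0$ when $\|y_na\| + \|ay_n\| \to 0$ for all $a \in A$.

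We fix a faithful normal state $\varphi$ on $M$ and let $M$ act on the Hilbert space of its GNS representation, with cyclic and separating vector $\Omega$. A bounded sequence $\{x_n\}$ in $M$ then converges strongly to $0$ if and only if $\varphi(x_n^*x_n) \to 0$. We also fix compact sets $K_1 \subseteq K_2 \subseteq \cdots$ whose interiors cover $G$.

By a \emph{density} we mean a non-negative function $k \in C_c(G)$ with integral $1$. It defines a normal unital completely positive map $\alpha_k : M \to M$ by
$$
\alpha_k(x) = \int_G k(s)\alpha_s(x) \, \mathrm{d}s .
$$
The function $\delta_k(g) = \int_G |k(g^{-1}s) - k(s)| \, \mathrm{d}s$ is continuous, $\delta_k(e) = 0$, and
\begin{equation}\label{smooth}
\left\| \alpha_g(\alpha_k(x)) - \alpha_k(x) \right\| \leq \delta_k(g)\|x\|
\end{equation}
for all $g \in G$ and $x \in M$. In particular $\alpha_k(M) \subseteq M_c$. We fix a sequence $\{k_j\}$ of densities whose supports shrink to $\{e\}$. Then $\alpha_{k_j}(x) \to x$ $\sigma$-weakly for all $x \in M$, and in norm when $x \in M_c$.

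\begin{lemma}\label{exists} Every separable subset $S \subseteq M_c$ is contained in a unital model.
\end{lemma}
\begin{proof} Let $\{y_l\}$ be a $\sigma$-weakly dense sequence in $M$. Take the $C^*$-algebra generated by $1$ and the $\alpha$-orbits of the elements of $S$ and of the elements $\alpha_{k_j}(y_l)$. It is separable because $G$ is separable and the orbit maps are norm-continuous.
\end{proof}

A bounded sequence $x = \{x_n\}$ in $M$ is \emph{equicontinuous} when
$$
\lim_{g \to e} \ \sup_n \|\alpha_g(x_n) - x_n\| = 0 .
$$
We say that $x$ is \emph{negligible} when it is equicontinuous and converges to $0$ in the strong* topology.

\begin{lemma}\label{neg} Let $k$ be a density and $\{x_n\}$ a bounded sequence in $M$ which converges to $0$ in the strong* topology. Then $\{\alpha_k(x_n)\}$ is negligible.
\end{lemma}
\begin{proof} Equicontinuity follows from \eqref{smooth}. Since $\varphi \circ \alpha_k$ is normal, the Kadison--Schwarz inequality gives $\varphi(\alpha_k(x_n)^*\alpha_k(x_n)) \leq \varphi \circ \alpha_k(x_n^*x_n) \to 0$. The same applies to $\{x_n^*\}$.
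\end{proof}

\section{Negligible sequences and flows}\label{secflow}

In this section $D$ is a fixed unital model. We shall use the following case of Kasparov's lemma on approximate units, Lemma 1.4 in \cite{Ka}. Let $E$ be a separable $C^*$-algebra with a point-norm continuous action $\gamma$ of $G$, and $J \subseteq E$ a $\gamma$-invariant closed two-sided ideal. Then $J$ has an approximate unit $\{u_i\}$ of positive contractions such that $\|[u_i,a]\| \to 0$ uniformly for $a$ in compact subsets of $E$ and $\|\gamma_g(u_i) - u_i\| \to 0$ uniformly for $g$ in compact subsets of $G$. The idea of applying this to an ideal of small sequences is known from the study of central sequence algebras, cf.\ \cite{KR} and \cite{Sz}.

\begin{lemma}\label{cover} Let $x = \{x_n\}$ be a negligible sequence in $D$. Let $F \subseteq D$ and $K \subseteq G$ be compact sets and let $\epsilon > 0$. For all sufficiently large $n$ there is an element $f \in D$, $0 \leq f \leq 1$, such that
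\begin{itemize}
\item[a)] $\|x_n(1-f)\| \leq \epsilon$,
\item[b)] $\varphi(f) \leq \epsilon$,
\item[c)] $\|[f,d]\| \leq \epsilon$ for all $d \in F$, and
\item[d)] $\|\alpha_g(f) - f\| \leq \epsilon$ for all $g \in K$.
\end{itemize}
\end{lemma}
\begin{proof} Consider the equicontinuous sequences in $D$ that converge in $M$ for the strong* topology. They form a $C^*$-subalgebra of $\ell^\infty(\mathbb N,D)$. Applying $\alpha$ entry by entry we get a point-norm continuous action of $G$ on this algebra, and the map which takes a sequence to its limit is an equivariant $*$-homomorphism into $M$. Let $E$ be the $C^*$-subalgebra generated by the constant sequences and the orbit of $x$. It is separable and invariant. The sequences in $E$ with limit $0$ form an invariant closed two-sided ideal $J \subseteq E$ which contains $x$. By Kasparov's lemma there is a positive contraction $u = \{u_n\} \in J$ such that a), c) and d) hold with $f = u_n$ for every $n$. Since $u \in J$ we have that $\varphi(u_n) \to 0$, so that b) holds for all large $n$.
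\end{proof}

Now fix a negligible sequence $x = \{x_n\}$ in $D$ and a dense sequence $\{d_l\}$ in $D$. We define recursively numbers $0 = n_0 < n_1 < \cdots$ and positive elements $0 = H_0 \leq H_1 \leq \cdots$ of $D$, and we write
$$
\sigma^m_t = \Ad e^{itH_m} .
$$
When $n_{m-1}$ and $H_{m-1}$ have been found, we apply Lemma \ref{cover} with
$$
F = \left\{ \sigma^{m-1}_s(d_l) : \ |s| \leq m, \ l \leq m \right\}, \qquad K = K_m, \qquad \epsilon = m^{-2}2^{-m} .
$$
This gives a number $n = n_m > n_{m-1}$ and an element $f = f_m$, and we set
$$
H_m = H_{m-1} + mf_m .
$$
It follows from a), b) and d) of Lemma \ref{cover} that
\begin{align}
& \|x_{n_m}(1-f_m)\| \leq 2^{-m} , \label{e1} \\
& \varphi(H_m) \leq 1 , \label{e2} \\
& \|\alpha_g(mf_m) - mf_m\| \leq 2^{-m} \quad \text{for } g \in K_m . \label{e3}
\end{align}
Since
$$
\frac{\mathrm{d}}{\mathrm{d}s} \, \sigma^m_{t-s}\left(\sigma^{m-1}_s(d)\right) = -i \, \sigma^m_{t-s}\left( \left[ mf_m , \sigma^{m-1}_s(d) \right] \right) ,
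$$
integration from $0$ to $t$ and c) of Lemma \ref{cover} show that
\begin{equation}\label{e4}
\left\| \sigma^m_t(d_l) - \sigma^{m-1}_t(d_l) \right\| \leq 2^{-m} \quad \text{for } |t| \leq m, \ l \leq m .
\end{equation}
The positive contractions $R_m = (1+H_m)^{-1}$ form a decreasing sequence. We denote its strong limit by $R \in M$.

\begin{lemma}\label{flow} The operator $R$ has trivial kernel, so that $H = R^{-1} - 1$ is a positive self-adjoint operator affiliated with $M$. The formula
$$
\sigma_t(d) = e^{itH}de^{-itH}
$$
defines a flow on $D$, i.e.\ a point-norm continuous action of $\mathbb R$.
\end{lemma}
\begin{proof} Let $p \in M$ be the projection onto the kernel of $R$. By the Cauchy--Schwarz inequality and \eqref{e2},
$$
\varphi(p)^2 = \left\langle (1+H_m)^{1/2}\Omega, R_m^{1/2}p\Omega \right\rangle^2 \leq 2 \left\langle p\Omega, R_mp\Omega \right\rangle .
$$
The right-hand side tends to $2\langle p\Omega, Rp\Omega\rangle = 0$. Since $\varphi$ is faithful, $p = 0$.

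For fixed $t$ the function $r \mapsto re^{it(1/r-1)}$ extends continuously to $[0,1]$, and therefore $e^{itH_m}R_m \to e^{itH}R$ strongly. Since $R_m \to R$ strongly and $R$ has dense range, it follows that $e^{itH_m} \to e^{itH}$ strongly for all $t \in \mathbb R$. Hence $\sigma^m_t(d) \to e^{itH}de^{-itH}$ strongly for all $d \in D$. On the other hand \eqref{e4} and the density of $\{d_l\}$ imply that $\sigma^m_t(d)$ converges in norm, uniformly for $t$ in compact sets. Thus $\sigma_t(d)$ is an element of $D$ which depends norm-continuously on $t$.
\end{proof}

The inclusion $D \subseteq M$ and the unitary group $e^{itH}$ form a covariant representation of $(D,\sigma)$. Let $q : D \rtimes_\sigma \mathbb R \to M$ be its integrated form and let $A$ be the image of $q$. Since Fourier transforms are dense in $C_0(\mathbb R)$ and $s \mapsto (1+s)^{-1}$ generates $C_0([0,\infty))$, we have that
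\begin{equation}\label{defA}
A = \overline{\Span} \left\{ d\psi(H) : \ d \in D, \ \psi \in C_0(\mathbb R) \right\} = \overline{\Span} \left\{ dR^j : \ d \in D, \ j \geq 1 \right\} .
\end{equation}
Note that $A$ is a separable $C^*$-algebra, that $R \in A$, and that $D$ and the unitaries $e^{itH}$ are contained in $\mathcal M(A)$.

\begin{lemma}\label{model} $A$ is a model for $\alpha$.
\end{lemma}
\begin{proof} Since $R$ has trivial kernel, $dR^{1/j} \to d$ strongly for all $d \in D$. Hence $A$ is $\sigma$-weakly dense in $M$.

It follows from \eqref{e3} that the limit
$$
c_g = \lim_{m \to \infty} \left( \alpha_g(H_m) - H_m \right) \in D
$$
exists in norm, uniformly for $g$ in compact sets. Thus $g \mapsto c_g$ is norm-continuous and $c_e = 0$. Taking strong limits in the resolvent identities
$$
R_m - \alpha_g(R_m) = R_m\left(\alpha_g(H_m) - H_m\right)\alpha_g(R_m) = \alpha_g(R_m)\left(\alpha_g(H_m) - H_m\right)R_m
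$$
we find that
\begin{equation}\label{resolvent}
R - \alpha_g(R) = Rc_g\alpha_g(R) = \alpha_g(R)c_gR .
\end{equation}
In particular $\|\alpha_g(R) - R\| \leq \|c_g\|$. Hence $R \in M_c$, and $A \subseteq M_c$ by \eqref{defA}.

It follows also from \eqref{resolvent} that $1 + c_gR$ is invertible in $M$, with inverse $1 - c_g\alpha_g(R)$. Since $1 + c_gR$ is an element of the unital $C^*$-algebra $A + \mathbb C1$, so is its inverse. Using \eqref{resolvent} once more we get
$$
\alpha_g(R) = R(1 + c_gR)^{-1} \in A .
$$
Since $\alpha_g(D) = D$ it follows from \eqref{defA} that $\alpha_g(A) \subseteq A$ for all $g \in G$.
\end{proof}

\begin{lemma}\label{strict} $\lim_{m \to \infty} \|x_{n_m}a\| = 0$ for all $a \in A$.
\end{lemma}
\begin{proof} Taking adjoints in \eqref{defA} shows that the elements $R^jd$ span a dense subspace of $A$. Since $x$ is bounded it suffices therefore to consider $a = R$. From $R \leq R_m \leq (1+mf_m)^{-1}$ we get
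$$
\|f_mR\|^2 = \|f_mR^2f_m\| \leq \|f_mRf_m\| \leq \left\| f_m^2(1+mf_m)^{-1} \right\| \leq \frac{1}{m} .
$$
In combination with \eqref{e1} this gives $\|x_{n_m}R\| \leq 2^{-m} + m^{-1/2}\sup_n\|x_n\|$.
\end{proof}

\begin{thm}\label{egorov} Let $D$ be a unital model and $\mathcal X$ a countable set of negligible sequences in $D$. There is a positive self-adjoint operator $H$ affiliated with $M$ and a sequence $n_1 < n_2 < \cdots$ such that
\begin{itemize}
\item[a)] $\Ad e^{itH}$ restricts to a flow $\sigma$ on $D$,
\item[b)] the image $A$ of the resulting $*$-homomorphism $q : D \rtimes_\sigma \mathbb R \to M$ is a model with $D \subseteq \mathcal M(A)$, and
\item[c)] $\lim_{m \to \infty} y_{n_m} = 0$ strictly in $\mathcal M(A)$ for every $\{y_n\} \in \mathcal X$.
\end{itemize}
\end{thm}
\begin{proof} Write the elements of $\mathcal X$ as $\{y_{j,n}\}_n$, $j = 1,2,\dots$. We may assume that $\|y_{j,n}\| \leq 1$ for all $j$ and $n$. Then
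$$
x_n = \sum_j 2^{-j}\left( y_{j,n}^*y_{j,n} + y_{j,n}y_{j,n}^* \right)
$$
defines a negligible sequence in $D$, to which we apply the construction above. Lemma \ref{flow} and Lemma \ref{model} give a) and b). For $a \in A$ both $\|y_{j,n}a\|^2$ and $\|y_{j,n}^*a\|^2$ are dominated by $2^j\|a^*x_na\|$, and hence c) follows from Lemma \ref{strict}.
\end{proof}

\section{Amenable actions}\label{secamen}

Following C.~Anantharaman-Delaroche, \cite{AD}, the action $\alpha$ is \emph{amenable} when there is a conditional expectation $L^\infty(G) \overline{\otimes} M \to M$ which is equivariant for the diagonal action, with $G$ acting on $L^\infty(G)$ by left translation. A function $h : G \to M$ is of \emph{positive type} when the matrix $\left[\alpha_s(h(s^{-1}t))\right]_{s,t \in F}$ is positive for every finite set $F \subseteq G$. As in \cite{BEW}, the action on a model $A$ is \emph{strongly amenable} when there is a net of norm-continuous compactly supported functions $h_i$ of positive type, with values in the center of $\mathcal M(A)$, such that $\|h_i(e)\| \leq 1$ and $h_i(g) \to 1$ strictly, uniformly for $g$ in compact sets. A strongly amenable action is in particular amenable in the sense of \cite{BEW}.

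Let $Z$ be the intersection of $M_c$ with the center of $M$. For $\xi, \eta \in C_c(G,Z)$ and $g \in G$, set
$$
\langle \xi,\eta \rangle = \int_G \xi(s)^*\eta(s) \, \mathrm{d}s , \qquad (\widetilde{\alpha}_g\xi)(s) = \alpha_g\left(\xi(g^{-1}s)\right) .
$$
Then $\langle \widetilde{\alpha}_g\xi, \widetilde{\alpha}_g\eta \rangle = \alpha_g(\langle \xi,\eta \rangle)$, and $\widetilde{\alpha}$ is a continuous action by isometries for the norm $\|\xi\| = \|\langle \xi,\xi \rangle\|^{1/2}$. By a theorem of A.~Bearden and J.~Crann, Theorem 1.1 in \cite{BC}, $\alpha$ is amenable if and only if there is a net $\{\xi_i\}$ in $C_c(G,Z)$ such that $\langle \xi_i,\xi_i \rangle = 1$ and $\langle \xi_i, \widetilde{\alpha}_g\xi_i \rangle \to 1$ $\sigma$-weakly, uniformly for $g$ in compact sets.

\begin{lemma}\label{reiter} Assume that $\alpha$ is amenable and let $k$ be a density. There are norm-continuous compactly supported functions $h_n : G \to Z$, $n \in \mathbb N$, of positive type such that
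\begin{itemize}
\item[a)] $\|h_n(g)\| \leq 1$ and $\|h_n(g) - h_n(g')\| \leq \delta_k(g^{-1}g')$ for all $n$ and all $g,g' \in G$, and
\item[b)] $\{1 - h_n(g)\}$ is negligible for every $g \in G$.
\end{itemize}
\end{lemma}
\begin{proof} Since $M_*$ is separable and $G$ is $\sigma$-compact, we can pick from the net above a sequence $\{\xi_n\}$ such that $\langle \xi_n, \widetilde{\alpha}_g\xi_n \rangle \to 1$ $\sigma$-weakly for all $g \in G$. Set
$$
\eta_n = \int_G k(s) \, \widetilde{\alpha}_s\xi_n \, \mathrm{d}s \in C_c(G,Z), \qquad h_n(g) = \langle \eta_n, \widetilde{\alpha}_g\eta_n \rangle .
$$
Then $h_n$ is norm-continuous and compactly supported, and it is of positive type because $\alpha_s(h_n(s^{-1}t)) = \langle \widetilde{\alpha}_s\eta_n, \widetilde{\alpha}_t\eta_n \rangle$. We have that $\|\eta_n\| \leq 1$ and $\|\widetilde{\alpha}_g\eta_n - \eta_n\| \leq \delta_k(g)$. This gives a), and since $\alpha_s(h_n(g)) = \langle \widetilde{\alpha}_s\eta_n, \widetilde{\alpha}_{sg}\eta_n \rangle$ it also gives
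$$
\|\alpha_s(h_n(g)) - h_n(g)\| \leq \delta_k(s) + \delta_k(g^{-1}sg) .
$$
Thus $\{1-h_n(g)\}$ is equicontinuous for each $g$. By dominated convergence,
$$
\varphi(h_n(g)) = \int_G\int_G k(s)k(t) \, \varphi \circ \alpha_s\left( \langle \xi_n, \widetilde{\alpha}_{s^{-1}gt}\xi_n \rangle \right) \mathrm{d}s \, \mathrm{d}t \ \to \ 1 .
$$
Hence $\varphi\left((1-h_n(g))^*(1-h_n(g))\right) \leq 2 - 2\Real \varphi(h_n(g)) \to 0$. Since $h_n(g)$ is a normal element this proves b).
\end{proof}

\begin{lemma}\label{amencrit} Assume that $\alpha$ is amenable. There is a separable set $S_1 \subseteq M_c$ and a countable set $\mathcal X_1$ of negligible sequences in $S_1$ with the following property. When Theorem \ref{egorov} is applied with $D \supseteq S_1$ and $\mathcal X \supseteq \mathcal X_1$, the action on the resulting model $A$ is strongly amenable.
\end{lemma}
\begin{proof} Let $h_n$ be the functions from Lemma \ref{reiter} and $G_0 \subseteq G$ a countable dense set. Take $S_1 = \{1 - h_n(g) : n \in \mathbb N, \ g \in G\}$ and let $\mathcal X_1$ consist of the sequences $\{1-h_n(g)\}$ with $g \in G_0$. The values of $h_n$ lie in $Z \cap D$ and hence in the center of $\mathcal M(A)$. By c) of Theorem \ref{egorov}, $h_{n_m}(g) \to 1$ strictly for $g \in G_0$. By a) of Lemma \ref{reiter} the convergence holds for all $g \in G$ and is uniform on compact sets.
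\end{proof}

In combination with Lemma \ref{exists} this gives the following.

\begin{thm}\label{amen} Assume that $\alpha$ is amenable and let $S \subseteq M_c$ be separable. There is a model $A$ with $S \subseteq \mathcal M(A)$ on which the action is strongly amenable.
\end{thm}

When $M$ is abelian, amenability of $\alpha$ is the same as amenability in the sense of Zimmer, cf.\ \cite{AEG}.

\begin{cor}\label{zimmer} Assume that $M$ is abelian and $\alpha$ amenable. There is a topologically amenable action of $G$ on a second countable locally compact Hausdorff space $X$ and a quasi-invariant Borel probability measure $\mu$ on $X$ such that $M$ is equivariantly isomorphic to $L^\infty(X,\mu)$.
\end{cor}
\begin{proof} Write the model from Theorem \ref{amen} as $A = C_0(X)$ and let $\mu$ be the measure given by $\varphi|_A$. Since $\Omega$ is cyclic for $A$, the identification extends to an isomorphism $M \simeq L^\infty(X,\mu)$. The measure is quasi-invariant because each $\varphi \circ \alpha_g$ is a faithful normal state, and the isomorphism is equivariant because it is so on $A$. An amenable action on $C_0(X)$ is topologically amenable on $X$ by Corollary 4.14 in \cite{BC}.
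\end{proof}

\section{Actions on injective von Neumann algebras}\label{secinj}

We shall use the following facts, due to Connes, Choi--Effros and Effros--Lance, cf.\ \cite{Co}, \cite{CE}, \cite{EL} and Section 9.3 in \cite{BO}. A von Neumann algebra is injective if and only if its commutant is. A $C^*$-algebra $A$ is nuclear if and only if $\pi(A)''$ is injective for every non-degenerate representation $\pi$. Finally, an injective von Neumann algebra $M$ is semidiscrete: There are nets of unital completely positive maps $\kappa_i : M \to M_{r_i}(\mathbb C)$ and $\rho_i : M_{r_i}(\mathbb C) \to M$ such that $\theta_i = \rho_i \circ \kappa_i$ converges pointwise $\sigma$-weakly to the identity. Note that then
\begin{equation}\label{schwarz}
\|(\theta_i(x) - x)\Omega\|^2 \leq \varphi(\theta_i(x^*x)) - 2\Real \varphi(x^*\theta_i(x)) + \varphi(x^*x) \ \to \ 0
\end{equation}
for all $x \in M$, by the Kadison--Schwarz inequality.

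\begin{lemma}\label{semidiscrete} Assume that $M$ is injective and let $S \subseteq M_c$ be separable. There is a unital model $D \supseteq S$ and there are unital completely positive maps $\kappa_n : M \to M_{r_n}(\mathbb C)$ and $\rho_n : M_{r_n}(\mathbb C) \to M$, $n \in \mathbb N$, such that
\begin{itemize}
\item[a)] $\alpha_{k_j} \circ \rho_n$ takes values in $D$ for all $j$ and $n$, and
\item[b)] $\left\{ \alpha_{k_j} \circ \rho_n \circ \kappa_n(d) - \alpha_{k_j}(d) \right\}_n$ is a negligible sequence in $D$ for all $j$ and all $d \in D$.
\end{itemize}
\end{lemma}
\begin{proof} We construct unital models $D_1 \subseteq D_2 \subseteq \cdots$ and fix a dense sequence in each of them. Let $D_1$ be any unital model containing $S$. When $D_1, \dots, D_n$ have been found, we use \eqref{schwarz} to choose $\kappa_n$ and $\rho_n$ such that
$$
\|(\rho_n \circ \kappa_n(d) - d)\Omega\| \leq \frac{1}{n}
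$$
whenever $d$ is among the first $n$ terms of one of the first $n$ dense sequences. The spaces $\alpha_{k_j} \circ \rho_n(M_{r_n}(\mathbb C))$, $j \in \mathbb N$, are finite dimensional subspaces of $M_c$. By Lemma \ref{exists} there is a unital model $D_{n+1}$ which contains all of them as well as $D_n$.

Let $D$ be the norm closure of $\bigcup_n D_n$. It is a unital model for which a) holds. Furthermore, $\rho_n \circ \kappa_n(d) \to d$ strongly for all $d \in D$. Since this applies also to $d^*$, the convergence holds in the strong* topology. Now b) follows from Lemma \ref{neg}, from a), and from the inclusion $\alpha_{k_j}(D) \subseteq D$.
\end{proof}

The proof of the next lemma combines two well-known arguments. The first is the extension argument from \cite{EL}, and the second is the averaging by which injectivity is preserved under amenable groups, cf.\ Section 6 in \cite{Co}.

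\begin{lemma}\label{nuclear} In the setting of Lemma \ref{semidiscrete}, let $\mathcal X_2$ be the set of sequences in b) with $j \in \mathbb N$ and $d$ in a countable dense subset of $D$. When Theorem \ref{egorov} is applied to $D$ and a countable set $\mathcal X \supseteq \mathcal X_2$, the resulting model $A$ is nuclear.
\end{lemma}
\begin{proof} Set $\Theta_{j,m} = \alpha_{k_j} \circ \rho_{n_m} \circ \kappa_{n_m}|_D : D \to D$. These maps are contractions, so it follows from c) of Theorem \ref{egorov} that
\begin{equation}\label{strictapprox}
\lim_{m \to \infty} \Theta_{j,m}(d) = \alpha_{k_j}(d) \quad \text{strictly in } \mathcal M(A)
\end{equation}
for all $j$ and all $d \in D$. Let $\pi$ be a non-degenerate representation of $A$ on a Hilbert space $\mathcal K$. We denote its extension to $\mathcal M(A)$ also by $\pi$; it takes bounded strictly convergent sequences to strongly convergent ones. Set $N = \pi(D)'$.

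We show first that $N$ is injective. Let $z = \sum_{l=1}^L a_l \otimes y_l$, where $a_l \in D$ and $y_l \in N$. By a) of Lemma \ref{semidiscrete}, $\pi \circ \alpha_{k_j} \circ \rho_n$ is a well-defined unital completely positive map whose range commutes with $N$. Hence
$$
b \otimes y \ \mapsto \ \pi\left(\alpha_{k_j} \circ \rho_n(b)\right)y
$$
defines a unital completely positive map $M_{r_n}(\mathbb C) \otimes N \to B(\mathcal K)$. Taking $n = n_m$ and composing with $\kappa_{n_m} \otimes \operatorname{id}_N$ we see that
$$
\Big\| \sum_{l=1}^L \pi\left(\Theta_{j,m}(a_l)\right)y_l \Big\| \leq \|z\|_{\min} .
$$
Let first $m \to \infty$, using \eqref{strictapprox}, and then $j \to \infty$, using that $\alpha_{k_j}(a_l) \to a_l$ in norm. This gives
$$
\Big\| \sum_{l=1}^L \pi(a_l)y_l \Big\| \leq \|z\|_{\min} .
$$
Thus $d \otimes y \mapsto \pi(d)y$ defines a unital $*$-homomorphism $D \otimes_{\min} N \to B(\mathcal K)$. By Arveson's extension theorem it extends to a unital completely positive map $\Psi : D \otimes_{\min} B(\mathcal K) \to B(\mathcal K)$. Since $D \otimes 1$ is in the multiplicative domain of $\Psi$, the operator $P(T) = \Psi(1 \otimes T)$ commutes with $\pi(D)$ for every $T \in B(\mathcal K)$. As $P(y) = y$ for $y \in N$, the map $P$ is a projection of norm one from $B(\mathcal K)$ onto $N$.

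Set $U_t = \pi(e^{itH})$. The representation $\pi \circ q$ of $D \rtimes_\sigma \mathbb R$ is the integrated form of the covariant pair $(\pi|_D, U)$. Therefore $U_tNU_t^* = N$ for all $t$, and
$$
\pi(A)' = \left\{ y \in N : \ U_tyU_t^* = y \ \text{ for all } t \in \mathbb R \right\} .
$$
Averaging the function $t \mapsto U_tyU_t^*$ weakly with an invariant mean on $\mathbb R$ gives a projection $Q$ of norm one from $N$ onto $\pi(A)'$. Then $Q \circ P$ is a projection of norm one from $B(\mathcal K)$ onto $\pi(A)'$. Hence $\pi(A)'$ is injective, and so is $\pi(A)''$. Since $\pi$ was arbitrary, $A$ is nuclear.
\end{proof}

\begin{thm}\label{main} Let $\alpha$ be a continuous action of a second countable locally compact group $G$ on an injective von Neumann algebra $M$ with separable predual, and let $S \subseteq M_c$ be a separable set. There is a separable nuclear $C^*$-algebra $A \subseteq M_c$ which is $\alpha$-invariant and $\sigma$-weakly dense in $M$, and such that
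$$
SA + AS \subseteq A .
$$
When $\alpha$ is amenable, $A$ can be chosen such that in addition the action on $A$ is strongly amenable.
\end{thm}
\begin{proof} When $\alpha$ is amenable let $S_1$ and $\mathcal X_1$ be as in Lemma \ref{amencrit}, and otherwise let them be empty. Apply Lemma \ref{semidiscrete} to $S \cup S_1$ to get $D$, and then Theorem \ref{egorov} to $D$ and $\mathcal X_1 \cup \mathcal X_2$. The resulting model $A$ satisfies $S \subseteq D \subseteq \mathcal M(A)$. It is nuclear by Lemma \ref{nuclear}, and the last assertion follows from Lemma \ref{amencrit}.
\end{proof}

Since the weak closure of a nuclear $C^*$-algebra is injective, we conclude that $\alpha$ has a nuclear model if and only if $M$ is injective. If the condition on $S$ is dropped the model can be taken to be unital, by passing to $A + \mathbb C1$. For discrete groups the theorem takes the following form, which is a non-commutative version of Lusin's theorem already when the group is trivial.

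\begin{cor}\label{lusin} Assume that $M$ is injective. For every separable $C^*$-subalgebra $B \subseteq M$ and every countable group of automorphisms of $M$ there is an invariant, $\sigma$-weakly dense, separable and nuclear $C^*$-subalgebra $A \subseteq M$ such that $B \subseteq \mathcal M(A)$.
\end{cor}

\begin{cor}\label{kms} Assume that $M$ is injective. Let $\psi$ be a faithful normal state on $M$ and let $\beta \in \mathbb R \setminus \{0\}$. There is a flow on a unital separable nuclear $C^*$-algebra $B$, a $\beta$-KMS state $\omega$ for this flow, and an isomorphism $\pi_\omega(B)'' \simeq M$ which takes the normal extension of $\omega$ to $\psi$. Here $\pi_\omega$ denotes the GNS representation of $\omega$.
\end{cor}
\begin{proof} Let $\sigma^\psi$ be the modular group of $\psi$ and set $\alpha_t = \sigma^\psi_{-t/\beta}$. Then $\psi$ is a $\beta$-KMS state for $\alpha$, cf.\ Theorem 5.3.10 in \cite{BR}. Let $B$ be a unital nuclear model for $\alpha$ and set $\omega = \psi|_B$. Since $B$ is $\sigma$-weakly dense in $M$, the GNS representation of $\psi$ restricts to that of $\omega$.
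\end{proof}

\begin{cor}\label{crossed} Assume that $G$ is countable and discrete. The following conditions are equivalent.
\begin{itemize}
\item[i)] The von Neumann algebra $M \rtimes_\alpha G$ is injective.
\item[ii)] $\alpha$ has a nuclear model on which the action is strongly amenable.
\item[iii)] $\alpha$ has a model $A$ such that the reduced crossed product $A \rtimes_r G$ is nuclear.
\end{itemize}
\end{cor}
\begin{proof} When i) holds, $M$ is injective and $\alpha$ is amenable, cf.\ \cite{AD}, and ii) follows from Theorem \ref{main}. Crossed products of nuclear $C^*$-algebras by amenable actions are nuclear, cf.\ Chapter 7 in \cite{BEW}, so ii) implies iii). Finally, iii) implies i) because $A \rtimes_r G$ is $\sigma$-weakly dense in $M \rtimes_\alpha G$.
\end{proof}

\begin{remark}\label{quotient} The crossed product $D \rtimes_\sigma \mathbb R$ is nuclear only when $D$ is, by Takai duality. It is therefore essential that the flow $\sigma$ is inner on $M$ and that we pass to the quotient determined by the implementing unitaries $e^{itH}$.
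\end{remark}

\begin{example}\label{nosimple} Let $\mathcal R$ be the hyperfinite II$_1$ factor and let $B$ be the full group $C^*$-algebra of the free product $\mathbb Z_2 * \mathbb Z_3$. It is residually finite dimensional by \cite{ExL}. Hence it embeds unitally in a countable product of matrix algebras, and we may consider it as a unital $C^*$-subalgebra of $\mathcal R$. Since $\mathbb Z_2 * \mathbb Z_3$ contains $\mathbb F_2$, the algebra $B$ contains $C^*(\mathbb F_2)$, which is not exact, cf.\ \cite{W} and Section 3.7 in \cite{BO}. Thus no nuclear $C^*$-algebra contains $B$. This shows that $\mathcal M(A)$ cannot be replaced by $A$ in Corollary \ref{lusin}.

The algebra $B$ is generated by two self-adjoint elements $a$ and $b$, with spectra $\{0,1\}$ and $\{0,1,2\}$. Let $\alpha$ be the action of $\mathbb F_2$ on $\mathcal R$ in which the two generators act by $\Ad e^{ia}$ and $\Ad e^{ib}$, and let $A$ be any model for $\alpha$. The set
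$$
\left\{ t \in \mathbb R : \ e^{ita}Ae^{-ita} = A \right\}
$$
is a closed subgroup of $\mathbb R$ which contains $1$ and $2\pi$, so it is all of $\mathbb R$. By differentiation we see that $x \mapsto [a,x]$ is a derivation of $A$. Assume now that $A$ is simple and unital. Then every derivation of $A$ is inner by Sakai's theorem, \cite{Sak}, so there is an element $a' \in A$ such that $a - a'$ commutes with $A$. Since $A$ is $\sigma$-weakly dense in the factor $\mathcal R$, the element $a - a'$ is a scalar and the unit of $A$ is that of $\mathcal R$. Hence $a \in A$. In the same way $b \in A$, so that $B \subseteq A$ and $A$ is not nuclear.

We conclude that $\alpha$ has no model which is simple, unital and nuclear. On the other hand $\alpha$ is implemented by a unitary representation of $\mathbb F_2$ in $\mathcal R$. It is therefore a cocycle perturbation of the trivial action, which has the CAR algebra as a model. Thus the models of an action are not determined by its cocycle conjugacy class. We do not know if every action on an injective factor has a nuclear model which is simple but possibly non-unital.
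\end{example}

\end{document}
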